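\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
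\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Semi-continuity of normalized volumes by compactness]
{Weak semi-continuity of normalized volumes by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Liu's theorem that normalized volumes are weakly lower semi-continuous in $\bQ$-Gorenstein flat families of klt singularities. The theorem is deduced from the semi-continuity of log canonical thresholds by two compactness arguments. No multiplicities, Newton--Okounkov bodies or Izumi type estimates are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $x\in(X,D)$ be a klt singularity of dimension $n$. Following C.~Li \cite{Li18}, its \emph{normalized volume} is
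\[
\hvol(x,X,D):=\inf_v A_{X,D}(v)^n\vol(v),
\]
where $v$ runs over the real valuations centered at $x$ whose log discrepancy $A_{X,D}(v)$ is finite, and $\vol(v)$ is the volume of $v$. The purpose of this note is to give a simple proof of the main theorem of \cite{Liu17}.

\begin{thm}[{\cite[Theorem 2]{Liu17}}]\label{main}
Consider a $\bQ$-Gorenstein flat family $\pi:(\cX,\cD)\to T$ of complex klt singularities with section $\sigma$, and a closed point $o\in T$. There is a countable intersection $U$ of Zariski open neighborhoods of $o$ whose closed points $t$ all satisfy
\[
\hvol(\sigma(t),\cX_t,\cD_t)\geq\hvol(\sigma(o),\cX_o,\cD_o).
\]
\end{thm}

We prove it in the general form of \cite[Theorem 16]{Liu17}, for arbitrary points of $T$ over any field of characteristic $0$. The proof gives slightly more, since it compares the colengths of valuation ideals one by one, and not only asymptotically (see Theorem \ref{general}). As in \cite{Liu17}, it follows that K-semistability is a very general or empty condition in families of log Fano pairs (see Corollary \ref{kss}).
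\medskip

Liu's proof starts from his formula $\hvol=\inf_\fa\lct(\fa)^n\mathrm{e}(\fa)$ \cite[Theorem 27]{Liu18}. Multiplicities are semi-continuous in the wrong direction, so he replaces them by colengths. Most of the work goes into showing that this does not change the infimum in the limit. That step uses Li's Izumi type and properness estimates, and a uniform Lech type inequality proved with Newton--Okounkov bodies and lattice point counting. Blum and Liu \cite{BL21} added uniform estimates in families to this argument and obtained Zariski lower semi-continuity. Xu \cite{Xu20} then proved constructibility, using the boundedness of complements (see \cite{Zhu23} for a survey). We do not reprove these two later theorems.

The earlier argument closest to ours degenerates all the valuation ideals of one valuation at once. It was used by Li and Xu for test configurations \cite[Proposition 3.7]{LX18}, and by Chen over a discrete valuation ring \cite{Che24}. The flat limit is a graded sequence of ideals. To get from its colengths back to $\hvol$, one can combine Liu's formula with the theorem that volume equals multiplicity \cite{LM09,Cut13}, which again rests on Newton--Okounkov bodies. To reach Theorem \ref{main} this way, one must also pass from generic fibers to closed ones.
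\medskip

Our strategy is never to compare a colength with a multiplicity. Call a sequence of ideals $\fb_1,\fb_2,\dots$ \emph{admissible} if a single valuation $w$ of log discrepancy at most $1$ satisfies $w(\fb_m)\geq m$ for all $m$. Then $\fb_m$ lies in the $m$-th valuation ideal of $w$, so the colengths of an infinite admissible sequence bound $\vol(w)$ by definition. For a finite sequence, admissibility is one inequality for one log canonical threshold. Hence the fibers that carry an admissible sequence with given colengths $d_1,\dots,d_N$ form a closed subset of $T$. There are countably many such subsets, and $U$ is obtained by removing those that miss $o$. Finally, we let $N\to\infty$ on the fiber over $o$. The ideals are supplied by the properness of Hilbert schemes, and the valuation by Tychonoff's theorem.

The tools themselves are not new. The use of relative Hilbert schemes together with the semi-continuity of thresholds comes from \cite{Liu17}, and towers of Hilbert schemes appear in Blum's construction of minimizers \cite{Blu18}. Lemma \ref{compact} is a variant of \cite[Lemma 5.7 and Proposition 5.9]{JM12}. The nested compact sets of Lemma \ref{adm} are as in \cite[Section 4]{BdFFU15}; compare also the existence of valuations computing thresholds of graded sequences in \cite{JM12} and \cite[Theorem B.1]{Blu18}. Our contribution is the observation that these elementary arguments suffice. We prove all of them below. Besides the definitions, the proof of Theorem \ref{main} takes for granted only resolution of singularities, Bertini's theorem, Hilbert schemes of points and inversion of adjunction.
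\medskip

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:adm} studies admissible sequences, first at one singularity and then in a family. Section \ref{sec:proofs} deduces Theorem \ref{main} and the application to K-semistability. The standard semi-continuity of log canonical thresholds, which \cite{Liu17,BL21} use without proof, is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We work over a field $\bk$ of characteristic $0$. Varieties are integral and separated, and our terminology for pairs is that of \cite{KM98}. Points of a scheme need not be closed. For a point $t$ we put $\bar t:=\Spec\overline{\kappa(t)}$, and subscripts denote base change. The base change of an ideal is the ideal it generates. Length is denoted by $\ell$.

\subsection{Valuations and normalized volumes}\label{sec:val}
Let $x\in(X,D)$ be a klt singularity of dimension $n\geq1$ over an algebraically closed field of characteristic $0$, with local ring $(R,\fm)$. We identify $\fm$-primary ideals with ideal sheaves cosupported at $x$. Let $\Val_R$ be the set of real valuations of the function field that are nonnegative on $R$, including the trivial one. It carries the topology of pointwise convergence. A valuation $v\in\Val_R$ is \emph{centered at $x$} if $v(\fm)>0$.

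The \emph{log discrepancy} $A=A_{X,D}$ of \cite{JM12,BdFFU15} is given by
\begin{equation}\label{eq:A}
A(v):=\sup_{(Y,E)}\sum_i v(E_i)A(E_i).
\end{equation}
Here $f:Y\to X$ runs over the projective resolutions, and $E=\sum_iE_i$ over the simple normal crossing divisors on $Y$ containing the exceptional locus and the strict transform of $D$. The number $v(E_i)$ is the value of $v$ on a local equation of $E_i$ at the center of $v$, and $A(E_i):=1+\ord_{E_i}(K_Y-f^*(K_X+D))>0$. The function $A$ is homogeneous, and $A(\ord_{E_i})=A(E_i)$.

Let $\fa\subsetneq\cO_X$ be a nonzero ideal sheaf, and let $(Y,E)$ be a log resolution of $\fa$ as well. By definition $\lct(\fa)=\min_iA(E_i)/\ord_{E_i}(\fa)>0$. Since $v(\fa)=\sum_iv(E_i)\ord_{E_i}(\fa)$, formula \eqref{eq:A} gives
\begin{equation}\label{eq:lct}
\lct(\fa)\cdot v(\fa)\leq A(v)\qquad\text{for all }v\in\Val_R.
\end{equation}
If $\fa$ is $\fm$-primary, equality holds for some $\ord_{E_i}$ centered at $x$.

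For $v$ centered at $x$ and $m\geq1$, the ideal $\fa_m(v):=\{g\in R: v(g)\geq m\}$ is $\fm$-primary. The \emph{volume} of $v$ \cite{ELS03} is
\[
\vol(v):=\limsup_{m\to\infty}\frac{\ell(R/\fa_m(v))}{m^n/n!}.
\]
Such a $v$ has $A(v)>0$ by \eqref{eq:lct}, and $A(v)^n\vol(v)$ is unchanged by rescaling $v$. Therefore
\begin{equation}\label{eq:hvol}
\hvol(x,X,D)=\inf\{\vol(v): v\text{ is centered at }x\text{ and }A(v)\leq1\}.
\end{equation}

\subsection{$\bQ$-Gorenstein flat families of klt singularities}

\begin{defn}[\cite{Liu17}]\label{family}
Let $\pi:\cX\to T$ be a flat morphism of varieties with connected normal fibers and a section $\sigma$, where $T$ is normal. Let $\cD$ be an effective $\bQ$-divisor on $\cX$ whose support contains no fiber. These data form a \emph{$\bQ$-Gorenstein flat family of klt singularities} if $K_{\cX/T}+\cD$ is $\bQ$-Cartier and every $(\cX_t,\cD_t)$ is klt.
\end{defn}

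Each fiber is normal, connected and has a rational point, so it is geometrically integral. Thus every $t\in T$ gives a klt singularity $\sigma(\bar t)\in(\cX_{\bar t},\cD_{\bar t})$ over an algebraically closed field. We write $(R_t,\fm_t)$ for its local ring. The following standard fact is proved in Appendix \ref{app}.

\begin{prop}\label{lsc}
Given a family as in Definition \ref{family}, let $S$ be a $T$-scheme of finite type. Let $\fc$ be an ideal sheaf on $\cX_S$ whose zero set is $\sigma_S(S)$. Then the function $\lambda(s):=\lct(\cX_{\bar s},\cD_{\bar s};\fc_{\bar s})$ is Zariski lower semi-continuous on $S$.
\end{prop}

\section{Admissible sequences of ideals}\label{sec:adm}

\subsection{Admissible sequences at a klt singularity}
In the setting of Section \ref{sec:val}, put $V:=\{v\in\Val_R: A(v)\leq1\}$.

\begin{defn}
A finite or infinite sequence $(\fb_1,\fb_2,\dots)$ of $\fm$-primary ideals is \emph{admissible} if some $w\in V$ satisfies $w(\fb_m)\geq m$ for every index $m$.
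\end{defn}

Such a $w$ is centered at $x$, because $\fb_1$ contains a power of $\fm$. The inequalities say that $\fb_m\subset\fa_m(w)$. We do not ask the sequence to be graded or decreasing.

\begin{lem}\label{adm}
\begin{enumerate}
\item A sequence $(\fb_1,\dots,\fb_N)$ of $\fm$-primary ideals is admissible if and only if the ideal $\fc:=\sum_{m=1}^N\fb_m^{N!/m}$ has $\lct(\fc)\leq1/N!$.
\item An infinite sequence is admissible if all its finite initial segments are.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $w(\fc)=N!\cdot\min_m w(\fb_m)/m$. So admissibility means that $w(\fc)\geq N!$ for some $w\in V$. By \eqref{eq:lct} and its equality case, $\max_{w\in V}w(\fc)=1/\lct(\fc)$.

(2) The sets $V_N:=\{w\in V: w(\fb_m)\geq m\text{ for all }m\leq N\}$ are nonempty, closed and decreasing. They have a common point by Lemma \ref{compact} below.
\end{proof}

\begin{lem}\label{compact}
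The space $V$ is compact.
\end{lem}

\begin{proof}
For each nonzero $g\in R$ there is a constant $c_g$ such that $v(g)\leq c_g$ for all $v\in V$. If $g$ is a unit, take $c_g=0$. Otherwise apply \eqref{eq:lct} to an ideal sheaf with stalk $gR$ at $x$. The valuations in $\Val_R$ that obey all these bounds form the subspace of $\prod_{g}[0,c_g]$ defined by the closed conditions
\[
v(gh)=v(g)+v(h),\qquad v(g+h)\geq\min\{v(g),v(h)\}\quad(g+h\neq0).
\]
This subspace is compact by Tychonoff's theorem, so it suffices to show that $V$ is closed in $\Val_R$.

By \eqref{eq:A}, this follows once each function $v\mapsto v(E_i)$ is continuous. Since $Y$ is projective over $X$, over $\Spec R$ we can write $E_i=G-G'$ with $\cO_Y(-G)$ and $\cO_Y(-G')$ globally generated. Choose finitely many nonzero rational functions $g_j$ and $g'_k$ that generate them. Then $v(E_i)=\min_jv(g_j)-\min_kv(g'_k)$, which is continuous in $v$.
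\end{proof}

\subsection{Admissible sequences in families}
Fix a family as in Definition \ref{family}. For a finite or infinite sequence $\bd=(d_1,d_2,\dots)$ of positive integers, put
\[
Z(\bd):=\{t\in T: R_t\text{ has an admissible sequence $(\fb_m)$ with }\ell(R_t/\fb_m)=d_m\}.
\]

\begin{prop}\label{closed}
\begin{enumerate}
\item Each set $Z(d_1,\dots,d_N)$ is Zariski closed.
\item If $\bd$ is infinite, then $Z(\bd)=\bigcap_NZ(d_1,\dots,d_N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\cI$ be the ideal sheaf of $\sigma(T)$. The subscheme $\Sigma_d\subset\cX$ defined by $\cI^d$ is finite over $T$, so $\cH_d:=\Hilb_d(\Sigma_d/T)$ is proper over $T$. An ideal of colength $d$ in $R_t$ contains $\fm_t^d$. Hence the $\bar t$-points of $\cH_d$ over $T$ are exactly the ideals of colength $d$ in $R_t$.

Put $S_N:=\cH_{d_1}\times_T\dots\times_T\cH_{d_N}$, and let $\fu_1,\dots,\fu_N$ be the universal ideals on $\cX_{S_N}$. The zero set of $\fc:=\sum_m\fu_m^{N!/m}$ is the section. By Proposition \ref{lsc}, the set
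\[
W_N:=\{s\in S_N:\lct(\fc_{\bar s})\leq1/N!\}
\]
is closed, so with its reduced structure it is proper over $T$. By Lemma \ref{adm}(1), its $\bar t$-points over $T$ are the admissible sequences in $R_t$ with colengths $d_1,\dots,d_N$. By the Nullstellensatz, $Z(d_1,\dots,d_N)$ is therefore the image of $W_N$ in $T$, which is closed.

(2) The inclusion ``$\subset$'' is clear. Let $t$ lie in the intersection, and let $F_N$ be the set of $\bar t$-points of $W_N$ over $T$. It is a nonempty complete algebraic set over $\overline{\kappa(t)}$. Truncation of sequences defines morphisms $F_M\to F_N$ for $M\geq N$. For fixed $N$, their images are nonempty, closed and decreasing in $M$. By the Noetherian property they stabilize at some nonempty $F_N'\subset F_N$.

For large $M$, the set $F_M$ maps onto both $F'_{N+1}$ and $F'_N$. Hence $F'_{N+1}\to F'_N$ is surjective. Lifting a point of $F_1'$ step by step, we obtain ideals $\fb_1,\fb_2,\dots$ of $R_t$ with colengths $d_1,d_2,\dots$ such that every finite initial segment is admissible. By Lemma \ref{adm}(2), $t\in Z(\bd)$.
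\end{proof}

\section{Proofs and applications}\label{sec:proofs}

\subsection{Proofs}
Theorem \ref{main} is the case of closed points and $\bk=\mathbb{C}$ in the next statement.

\begin{thm}\label{general}
Consider a family as in Definition \ref{family} over a field $\bk$ of characteristic $0$, and any point $o\in T$. There is a countable intersection $U$ of Zariski open neighborhoods of $o$ with the following property. If $t\in U$ and $v$ is a valuation centered at $\sigma(\bar t)$ with $A(v)\leq1$, then there is a valuation $w$ centered at $\sigma(\bar o)$ with $A(w)\leq1$ and
\begin{equation}\label{eq:compare}
\ell(R_o/\fa_m(w))\leq\ell(R_t/\fa_m(v))\qquad\text{for all integers }m\geq1.
\end{equation}
Consequently
\[
\hvol(\sigma(\bar t),\cX_{\bar t},\cD_{\bar t})\geq\hvol(\sigma(\bar o),\cX_{\bar o},\cD_{\bar o})
\]
for all $t\in U$, and in particular whenever $t$ specializes to $o$.
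\end{thm}

\begin{proof}
Let $U$ be the complement of the union of all the sets $Z(d_1,\dots,d_N)$ that do not contain $o$. There are countably many of them, and they are closed by Proposition \ref{closed}(1). So $U$ has the required form.

Given $t\in U$ and $v$, put $d_m:=\ell(R_t/\fa_m(v))$. The valuation $v$ itself shows that the sequence $(\fa_m(v))_{m\geq1}$ is admissible. Thus $t\in Z(d_1,\dots,d_N)$ for every $N$. By the choice of $U$, all these sets contain $o$. Proposition \ref{closed}(2) now gives ideals $\fb_m\subset R_o$ of colength $d_m$, and a valuation $w$ centered at $\sigma(\bar o)$, such that $A(w)\leq1$ and $\fb_m\subset\fa_m(w)$ for all $m$. This proves \eqref{eq:compare}. Hence $\vol(w)\leq\vol(v)$, and the inequality of normalized volumes follows from \eqref{eq:hvol}.
\end{proof}

\begin{rem}
The order of the two compactness arguments matters, because the volume can jump up in a limit of valuations. On $\bA^2$, let $v_j$ be the monomial valuation with weights $(1,2)$ in the coordinates $(z_1,z_2-jz_1)$. Then $A(v_j)=3$ and $\vol(v_j)=1/2$, but as $j\to\infty$ the $v_j$ converge to $\ord_0$, which has volume $1$. This is why the ideals $\fb_m$ are fixed first. The conditions $w(\fb_m)\geq m$ are then closed, and they pass to the limit.
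\end{rem}

\subsection{Applications}
The consequences drawn in \cite{Liu17} follow from Theorem \ref{general} as they do there. We recall the principal one, with Liu's argument. It uses the following criterion \cite[Section 4]{LX20}. Let $(Y,E)$ be a log Fano pair of dimension $n-1$ over an algebraically closed field of characteristic $0$, and let $L=-r(K_Y+E)$ be Cartier. Then the normalized volume at the vertex of the cone over $(Y,E)$ with respect to $L$ is at most $r^{-1}(-K_Y-E)^{n-1}$, with equality exactly when $(Y,E)$ is K-semistable.

\begin{cor}[{\cite[Theorems 3 and 17]{Liu17}}]\label{kss}
Suppose that a $\bQ$-Gorenstein flat family of log Fano pairs $\varphi:(\cY,\cE)\to T$ over a normal variety has a K-semistable geometric fiber over $o\in T$. Then the geometric fibers are K-semistable over a countable intersection of Zariski open neighborhoods of $o$. In particular, the geometric generic fiber is K-semistable.
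\end{cor}

\begin{proof}
Choose $r>0$ so that $\cL=-r(K_{\cY/T}+\cE)$ is Cartier. By Kawamata--Viehweg vanishing, the sheaves $\varphi_*\cL^{\otimes m}$ for $m\geq 0$ are locally free and commute with base change. So the cones over the fibers, with their vertices, form a family $\Spec_T\bigoplus_{m\geq0}\varphi_*\cL^{\otimes m}$ as in Definition \ref{family} (see \cite[Section 3.1]{Kol13}). The upper bound in the criterion is constant on $T$, and it is attained at $o$. By Theorem \ref{general}, it is attained at every point of $U$.
\end{proof}

\appendix
\section{Log canonical thresholds in families}\label{app}

This appendix contains the usual proof of Proposition \ref{lsc} (compare \cite[Appendix A]{Blu18}). We use inversion of adjunction in the following form \cite[Theorem 5.50]{KM98}. Let $P$ be a normal Cartier divisor on a normal variety $X$. Let $\Delta$ be an effective $\bQ$-divisor having no common component with $P$, such that $K_X+\Delta$ is $\bQ$-Cartier. If $(P,\Delta|_P)$ is klt, then $(X,P+\Delta)$ is plt near $P$. Both conditions can be checked over $\bar\bk$.

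\begin{proof}[Proof of Proposition \ref{lsc}]
A log resolution remains one after a field extension, with the same numerical data. Hence $\lambda$ is compatible with pulling back along any morphism $S'\to S$ of finite type.

If $S$ is a smooth variety, then $\cX_S$ is a normal variety, being flat over $S$ with geometrically integral normal fibers. The complement of the smooth locus of $\pi$ has codimension at least $2$ in every fiber. On the smooth locus, $K_{\cX/T}$ is Cartier and commutes with base change, and $\cD$ is $\bQ$-Cartier. Pulling back and taking closures defines $\cD_S$. It also shows that $K_{\cX_S/S}+\cD_S$ is the pullback of $K_{\cX/T}+\cD$, so $K_{\cX_S}+\cD_S$ is $\bQ$-Cartier.
\medskip

We first show that $\lambda$ is constructible. Suppose $S$ is a smooth variety, and take a log resolution $(Y,E)$ of $(\cX_S,\cD_S)$ and $\fc$. By generic smoothness, after replacing $S$ by a dense open subset, $Y$ and all strata of $E$ are smooth and surjective over $S$. We may also assume that the image of the exceptional locus has codimension at least $2$ in every fiber. Then $(Y,E)$ restricts to a log resolution of each geometric fiber, with the same log discrepancies and the same orders of vanishing of $\fc$. So, after this shrinking,
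\begin{equation}\label{eq:generic}
\lambda(s)=\lct(\cX_S,\cD_S;\fc)\qquad\text{for all }s\in S.
\end{equation}
For arbitrary $S$, it follows that $\lambda$ is constant on a dense open subset of each irreducible closed subset. By Noetherian induction, $\lambda$ is constructible.
\medskip

It remains to show that $\lambda(s)\leq\lambda(\eta)$ whenever $\eta$ specializes to $s\neq\eta$. Replace $S$ by the normalized blow-up of $\overline{\{\eta\}}$ along $\overline{\{s\}}$, and $s$ by the generic point of a divisor dominating $\overline{\{s\}}$. After shrinking around $s$, the variety $S$ is smooth and $s$ is the generic point of a smooth divisor $H$. By \eqref{eq:generic} applied to $H$, we may further assume that $\lambda(s)=\lct(\cX_H,\cD_H;\fc_H)$.

Fix a rational number $0<c<\lambda(s)$ and an integer $q>c$. We work on an affine neighborhood of $\sigma_S(s)$ in $\cX_S$. Let $g_1,\dots,g_q$ be general $\bk$-linear combinations of generators of $\fc$, and put $B:=\frac cq\sum_j\mathrm{div}(g_j)$. Bertini's theorem on a log resolution of $(\cX_H,\cD_H)$ and $\fc_H$ shows that $(\cX_H,\cD_H+B|_{\cX_H})$ is klt. By inversion of adjunction, $(\cX_S,\cX_H+\cD_S+B)$ is plt on a neighborhood of $\sigma_S(s)$. This neighborhood contains $\sigma_S(\eta)$, so $(\cX_{\bar\eta},\cD_{\bar\eta}+B_{\bar\eta})$ is klt at its marked point. Every prime divisor $F$ over $\cX_{\bar\eta}$ centered at that point therefore satisfies
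\[
A_{\cX_{\bar\eta},\cD_{\bar\eta}}(F)>\ord_F(B_{\bar\eta})\geq c\cdot\ord_F(\fc_{\bar\eta}).
\]
Hence $\lambda(\eta)\geq c$. Letting $c$ tend to $\lambda(s)$ gives $\lambda(\eta)\geq\lambda(s)$.
\end{proof}

\end{document}
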